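\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dft}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dt}{\partial_t}
\newcommand{\dx}{\partial_x}
\newcommand{\dy}{\partial_y}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Global BV-solutions of Hibler's plastic sea-ice model\\ in one space dimension\\ -- Ridging, leads, and finitely many floes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
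We study Hibler's sea-ice model in one space dimension with its unregularized, multivalued plastic stress law. The momentum balance contains the advection term as well as wind and ocean drag. It is coupled to the transport of thickness and compactness through Hibler's ice strength and the ridging constraint. We prove that this system has a global $\BV$-solution for data and forces of arbitrary size, provided that the ice initially consists of finitely many floes with non-increasing velocity on each of them. This includes ice at rest. On bounded time intervals the thickness stays bounded and the ice breaks into only finitely many floes. The solution satisfies the plastic flow rule and a local energy inequality. The main ingredient is a bound on the total variation of the logarithm of the ice strength, which is stable under rigid unloading and under the collision of floes.

\bigskip
{\noindent\bf Keywords:} Hibler's sea-ice model; rigid-plastic flow; $\BV$-solution; large data; random choice method; ridging; leads.\\
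{\noindent\bf MSC2020:} 35D30, 35L65, 35Q86, 74C05, 86A40.
\end{abstract}

\section{Introduction}

Driven by wind and currents, the ice cover of the polar oceans piles up in ridges where it converges and opens in leads where it diverges. Both processes affect the exchange of heat between ocean and atmosphere, and most climate models describe them with the rheology of Hibler \cite{Hib79}. In its unregularized form this rheology is rigid-plastic: the ice does not deform until the stress reaches a yield curve, whose size depends on the thickness and the compactness of the ice. A multivalued momentum balance is thereby coupled to two transport equations, and it is a basic question whether this system can be solved.

The available results give up either the plastic law or the coupling. For the coupled system with a regularized stress, local strong solutions were obtained in \cite{LTT22,Bra24} and, with diffusion added to the transport equations, in \cite{BDHH22}. Global results for large data concern the momentum balance without advection and with prescribed mass and strength. We refer to Dingel and Disser \cite{DD25} for a stress with cut-offs, to Denk, Gmeineder, and Hieber \cite{DGH25} and Schneider \cite{Sch26} for the unregularized stress, and to \cite{BLTT25,BLTT26} for regularized elastic-viscous-plastic variants. Liu, Thomas, and Titi \cite{LTT26} restored the advection term in one space dimension. Keeping mass and strength constant, they constructed $\BV$-solutions of the resulting plastic Burgers equation. The coupling of the unregularized stress to the transport equations is left to future work in \cite{DGH25} and is listed as open in \cite{Sch26}.

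In this paper we treat the coupled plastic system in one space dimension. For uniaxial motion and without thermodynamic sources, Hibler's equations for the mean thickness $h$, the compactness $A$, the velocity $u$, and the stress $\sigma$ on $D:=[0,\infty)\times\R$ read
\begin{subequations}\label{sys}
\begin{align}
\dt h+\dx(hu)&=0\,,\label{sys-h}\\
\dt A+\dx(Au)&=-\varrho\,,\qquad A\le1\,,\quad \varrho\ge0\,,\quad \varrho=0\text{ where }A<1\,,\label{sys-A}\\
\dt(hu)+\dx(hu^2)-\dx\sigma&=hf\,,\label{sys-u}\\
\sigma&\in P\,\partial\psi(\dx u)\,,\qquad \psi(s):=\kappa s^++s^-\,,\qquad P:=h\,e^{-c(1-A)}\,,\label{sys-s}
\end{align}
\end{subequations}
with constants $c\ge0$ and $\kappa>0$. The sink $\varrho$ describes ridging. The flow rule \eqref{sys-s} means
\[
-P\le\sigma\le\kappa P\,,\qquad \sigma=-P\ \text{ if }\dx u<0\,,\qquad \sigma=\kappa P\ \text{ if }\dx u>0\,.
\]
Indeed, Hibler's yield ellipse with axis ratio $r$ gives a uniaxial stress proportional to $P(\alpha\,\mathrm{Sign}(\dx u)-1)$ with $\alpha=\sqrt{1+r^{-2}}$. In suitable units this is \eqref{sys-s} with $\kappa=(\alpha-1)/(\alpha+1)$. The toy model of \cite{LTT26} corresponds to freezing $h=P=1$ and taking $\kappa=1$.

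The force per unit mass is a given function $f=f(t,x,u,v,A)$, evaluated at $v=1/h$, and acts only where there is ice. We make the following assumptions.
\begin{enumerate}
\item[(H1)] The function $f$ is continuous on $[0,\infty)\times\R\times\R\times[0,\infty)\times[0,1]$. For bounded $t,u,v$ it is bounded and uniformly Lipschitz in $(x,u,v,A)$. For bounded $t,v$ it satisfies $f\operatorname{sign}(u)\le C_f(1+|u|)$ with a constant $C_f\ge0$.
\item[(H2)] The initial ice occupies finitely many disjoint, bounded, open intervals $\Omega_1,\dots,\Omega_N$, the \emph{floes}, which may touch. Outside of them $h_\ini=A_\ini=u_\ini=0$. On each floe, $h_\ini$ and $A_\ini\le1$ have bounded variation and a positive lower bound, and $u_\ini$ is bounded and non-increasing.
\end{enumerate}
Assumption (H1) covers wind stress, quadratic ocean drag, and sea surface tilt,
\[
f=v\big(\tau_a+c_w|u_w-u|(u_w-u)\big)-\mathrm{g}\,\dx H_0\,,
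\]
with bounded Lipschitz functions $\tau_a,u_w,\dx H_0$ of $(t,x)$. Assumption (H2) covers ice at rest and, more generally, every piecewise constant velocity.

\subsection{Gas dynamics, rigid unloading, and loss of hyperbolicity}

Where the ice converges, \eqref{sys} is a system of gas dynamics with pressure $P$. For $A=1$ it is the isothermal Euler system, which Nishida \cite{Nis68} solved for large $\BV$-data with the random choice method of Glimm \cite{Gli65}. His functional can be expressed by the variation of the logarithm of the density, see also \cite{PRV95}. Three features separate \eqref{sys} from this classical case.

First, the pressure law is not isothermal for $A<1$, it has a concave kink at $A=1$, and it varies from particle to particle. For general pressure laws, $\BV$-bounds can fail for approximate solutions with large data \cite{BCZZ15}. For isothermal laws with a variable coefficient, the result of \cite{AC08} restricts the variation of that coefficient. Second, the ice unloads rigidly, so that stress is transmitted instantaneously over macroscopic distances. Third, diverging ice carries the tension $\kappa P$, which decreases as the ice thins. In this regime the equations lose hyperbolicity and are linearly ill-posed, as shown by Gray and Killworth \cite{GK95} and Gray \cite{Gra99}.

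Our main observation is that the second feature compensates for the first. A rigid-plastic material has no rarefaction waves, so a functional of Nishida's type only has to withstand the interaction of compression waves. For Hibler's strength it does so for data of any size, and rigid motion does not increase it. The ill-posed regime is avoided by letting the ice separate along cracks. This is consistent with \eqref{sys-s}, since $P=0$ in open water. As in Mott's theory of fragmentation \cite{Mot47}, a crack unloads its neighborhood, and therefore finitely many cracks suffice.

\subsection{Outline and results of this work}

In Section \ref{Sec:Ex} we prescribe the cracks and disregard the tensile yield condition. We introduce a continuous-time random choice scheme which combines compression waves with rigid motion. Its total variation is estimated in Proposition \ref{Prop:TV}, up to the sum of the speeds at which floes collide. A lead may close and reopen arbitrarily often, and we bound this sum in Proposition \ref{Prop:Impact} by means of the balance of momentum. The limit passage then yields Theorem \ref{Thm:Cracks}. In Section \ref{Sec:Char} we identify the limit stress, and we restore the tensile yield condition by adding a crack whenever it is about to fail. Section \ref{Sec:Approx} verifies that the scheme is well defined.

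To state the result we introduce the plastic work and the total energy per unit mass,
\begin{equation}\label{def-E}
E(h,A):=\log\frac hA-\int_A^1e^{-c(1-a)}\frac{\mathrm{d}a}{a}\,,\qquad \eta:=\frac{u^2}{2}+E\,.
\end{equation}
For smooth converging flow one has $\dt(hE)+\dx(hEu)=P\,\psi(\dx u)$, which is the plastic dissipation. We set $h\eta:=0$ in open water and $M:=\int_\R h_\ini\dd x$.

\begin{dft}[$\BV$-solution of Hibler's plastic model]\label{Def:Sol}
A quadruple $(h,A,u,\sigma)$ is a $\BV$-solution of \eqref{sys} if the following holds for every $T>0$.
\begin{enumerate}
\item The functions $h,A,u,\sigma$ belong to $L^\infty(0,T;\BV(\R))$. In particular, they are bounded.
\item The ice consists of finitely many floes. That is, there are points $0=y_0<\dots<y_K=M$ and a flow map $X:[0,T]\times(0,M)\to\R$, increasing in $y$ and Lipschitz on each $[0,T]\times(y_{k-1},y_k)$, such that on these rectangles
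\[
\dt X=u(t,X)\,,\qquad \dy X=1/h(t,X)\,,\qquad y\mapsto u(t,X(t,y))\text{ is non-increasing}\,.
\]
Outside of $X(t,(0,M))$ the four fields vanish.
\item The ridging rule holds along trajectories:
\begin{equation}\label{ridging}
A(t,X(t,y))=\min\Big\{1,\ \frac{A_\ini}{h_\ini}(X(0,y))\;h(t,X(t,y))\Big\}\,.
\end{equation}
\item For all $\phi\in \mathrm{C}^1_c(D)$,
\begin{subequations}\label{weak}
\begin{align}
\int_D h\,(\dt\phi+u\,\dx\phi)\dd x\dd t+\int_\R h_\ini\phi(0)\dd x&=0\,,\label{weak-h}\\
\int_D\big(hu\,\dt\phi+(hu^2-\sigma)\dx\phi+hf\phi\big)\dd x\dd t+\int_\R h_\ini u_\ini\phi(0)\dd x&=0\,.\label{weak-u}
\end{align}
\end{subequations}
\item The flow rule $\sigma\in P\,\partial\psi(\dx u)$ holds a.e.\ in $D$, where $\dx u$ is the density of the absolutely continuous part of $\mathrm{D}_xu$.
\item For all $0\le\phi\in \mathrm{C}^1_c(D)$ the local energy inequality holds:
\begin{equation}\label{weak-en}
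\int_D\big(h\eta\,\dt\phi+(h\eta-\sigma)u\,\dx\phi+hfu\,\phi\big)\dd x\dd t+\int_\R h_\ini\eta_\ini\phi(0)\dd x\ge0\,.
\end{equation}
\end{enumerate}
\end{dft}

By Item 2, $h$ is non-decreasing along trajectories. Hence \eqref{ridging} says that $A/h$ is constant until $A$ reaches $1$ and non-increasing afterwards. This is \eqref{sys-A}, with $\varrho$ the image under the flow map of the measure $-\mathrm{D}_t(A/h)$. Within the floes the singular part of $\mathrm{D}_xu$, which contains the ridging fronts, is compressive. For this part, \eqref{weak-en} expresses the flow rule in the usual weak form: the work done by the stress is at least the plastic dissipation.

Our main result is the following.

\begin{thm}[Global existence of $\BV$-solutions]\label{Thm:Main}
Let $c\ge0$ and $\kappa>0$, and assume {\rm(H1)} and {\rm(H2)}. Then \eqref{sys} has a $\BV$-solution on $[0,\infty)\times\R$ in the sense of Definition \ref{Def:Sol}. For every $T\in\N$ the number of floes on $[0,T]$ satisfies
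\begin{equation}\label{count}
K\le N+\frac{2FM}{\kappa p_*}\,,
\end{equation}
where $p_*$ is the infimum of the initial strength on the floes and $F$ is the a priori bound for $|f|$ from \eqref{constants}.
\end{thm}

No smallness of the data or of the force is required. The monotonicity in (H2) excludes initial data that lie in the ill-posed regime of \cite{GK95,Gra99}; we do not prove that it is necessary for existence. We also make no claim about uniqueness, or about the convergence of viscous-plastic regularizations to the solution constructed here.

\section{Existence of $\BV$-solutions with prescribed cracks}\label{Sec:Ex}

We use the mass coordinate $y=\int_{-\infty}^xh_\ini\dd x'$ and denote its inverse by $X_\ini$. The floes become the intervals $I_k=(y_{k-1},y_k)$ of a partition $\mathcal Y=\{0=y_0<\dots<y_N=M\}$. We call $y_0,y_N$ the \emph{edges} and the other points of $\mathcal Y$ the \emph{cracks}. All fields are now functions of $(t,y)$, and we put
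\[
v:=1/h\,,\qquad q:=-\sigma\,,\qquad p:=P\,,\qquad \ell:=\log p\,,\qquad \mu(y):=\log(A_\ini/h_\ini)\,.
\]
Let $Z$ be the inverse of the increasing map $z\mapsto\log z-c(1-z)^+$. By \eqref{ridging} we have $e^\mu h=Z(\ell+\mu)$, so that
\[
v=V(\ell,\mu):=e^\mu/Z(\ell+\mu)\,,\qquad A=\min\{1,Z(\ell+\mu)\}\,,
\]
and $E$ are functions of $(\ell,\mu)$. Differentiation gives
\begin{equation}\label{Gamma}
\partial_\ell V=-e^{-\ell}\,\Gamma(\ell+\mu)\,,\qquad \partial_\ell E=\Gamma(\ell+\mu)\,,\qquad
\Gamma(s):=\begin{cases}\dfrac{e^{-c(1-Z(s))}}{1+cZ(s)}&\text{if }s<0,\\[1.5ex] 1&\text{if }s\ge0.\end{cases}
\end{equation}
Since $z\mapsto e^{cz}/(1+cz)$ is non-decreasing for $z\ge0$, we obtain the key property of Hibler's strength:
\begin{equation}\label{Gamma-mon}
\Gamma\text{ is non-decreasing and }\gamma^2\le\Gamma\le1\,,\qquad\text{where }\gamma:=e^{-c/2}\,.
\end{equation}
Moreover, $V$, $A$, and $E$ are Lipschitz in $(\ell,\mu)$ as long as $\mu$ is bounded and $\ell$ is bounded from below.

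Fix $T>0$ and constants with $p_\ini\ge p_*=e^{\ell_*}$ and $v_\ini\le v^*$. Let $C_f$ be the constant from (H1) for $t\le T$ and $v\le v^*$. Choose $U$ and $F>0$ such that
\begin{equation}\label{constants}
U\ge(1+\|u_\ini\|_\infty)\,e^{C_fT}\,,\qquad |f|\le F\quad\text{for }t\le T,\ |u|\le U,\ v\le v^*\,.
\end{equation}
The goal of this section is the following result.

\begin{thm}[Solutions with prescribed cracks]\label{Thm:Cracks}
Let $\ell_\ini,\mu\in\BV(0,M)$, and let $u_\ini$ be bounded and non-increasing on each $I_k$. Let $X_\ini$ be increasing with $\dy X_\ini=V(\ell_\ini,\mu)$ on each $I_k$. Then there are $\ell,u,q\in L^\infty(0,T;\BV(0,M))$, with $\ell,u\in\mathrm{Lip}([0,T];L^1(0,M))$ attaining the initial data, such that the following holds with $X:=X_\ini+\int_0^tu\dd t'$.
\begin{enumerate}
\item The function $\ell$ is non-decreasing in $t$, the function $u$ is non-increasing in $y$ on each $I_k$, and $1+\|u(t)\|_\infty\le(1+\|u_\ini\|_\infty)e^{C_ft}$.
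\item On each $I_k$ we have $\dy X=v$, and the gaps $g_k(t):=X(t,y_k+)-X(t,y_k-)$ are non-negative.
\item Let $\chi$ be Lipschitz on each $[0,T]\times I_k$ and vanish near $t=T$. Assume that $\chi(t,y_k+)=\chi(t,y_k-)$ whenever $g_k(t)=0$. Then, with $\dy\chi$ taken inside the rectangles,
\begin{subequations}\label{weakL}
\begin{align}
\iint\big(u\,\dt\chi+q\,\dy\chi+f\chi\big)\dd y\dd t+\int u_\ini\chi(0)\dd y&=0\,,\label{weakL-u}\\
\iint\big(\eta\,\dt\chi+qu\,\dy\chi+fu\chi\big)\dd y\dd t+\int\eta_\ini\chi(0)\dd y&\ge0\quad\text{if }\chi\ge0\,.\label{weakL-en}
\end{align}
\end{subequations}
\item Almost everywhere,
\begin{equation}\label{q-bounds}
-2F\dist(y,\mathcal Y)\le q\le p\,.
\end{equation}
\end{enumerate}
\end{thm}

\subsection{Compression waves}

Fix $\mu$ and two levels $a<b$. We describe the wave which raises the strength from $e^a$ to $e^b$ by the classical envelope construction, cf.\ \cite{Wen72}. For $\lambda\in[a,b]$ let $\xi(\lambda):=V(a,\mu)-V(\lambda,\mu)$, and regard $\mathsf p:=e^\lambda$ as a function of $\xi\in[0,\xi(b)]$. Let $\hat{\mathsf p}$ be its least concave majorant. The wave speed $\varsigma:=(\hat{\mathsf p}')^{1/2}$ is non-increasing. Since $\mathsf p'=e^{2\lambda}/\Gamma$, it satisfies
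\begin{equation}\label{speed}
e^a\le\varsigma\le e^b/\gamma\,.
\end{equation}
The change of velocity across the wave is
\[
W_\mu(a,b):=\int_0^{\xi(b)}\varsigma\dd\xi\,,
\]
and we set $W_\mu(a,b):=0$ for $b\le a$. For $0<\zeta<\bar\varsigma:=\varsigma(0+)$, let $m(\zeta)\in(a,b]$ be the level with $\xi(m(\zeta))=\sup\{\xi:\varsigma(\xi)>\zeta\}$. It is the level seen along the ray of speed $\zeta$.

\begin{lm}[Properties of the wave curves]\label{Lem:W}
The function $W=W_\mu$ is continuous and non-decreasing in $b$. For $a\le m\le b$ and $s\ge0$ it satisfies
\begin{subequations}
\begin{align}
W(a,b)&\ge W(a,m)+W(m,b)\,,\qquad W(a,b)\ge\gamma(b-a)\,,\label{W1}\\
W(a+s,b+s)&\ge W(a,b)\,,\label{W2}\\
W_\mu(a,b)&\le W_{\mu'}(a,b)+\frac{e^{b-a}}{2\gamma}\int_a^b|\Gamma(\lambda+\mu)-\Gamma(\lambda+\mu')|\dd\lambda\,.\label{W3}
\end{align}
\end{subequations}
The first relation in \eqref{W1} is an equality for $m=m(\zeta)$. Moreover, with $m=m(\zeta)$,
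\begin{subequations}\label{fan}
\begin{align}
\int_0^{\bar\varsigma}\big(V(a,\mu)-V(m,\mu)\big)\dd\zeta&=W(a,b)\,,\qquad \int_0^{\bar\varsigma}W(a,m)\dd\zeta=e^b-e^a\,,\label{fan1}\\
\int_0^{\bar\varsigma}\Big(\tfrac12W(a,m)^2+E(m,\mu)-E(a,\mu)\Big)\dd\zeta&\le e^b\,W(a,b)\,.\label{fan2}
\end{align}
\end{subequations}
\end{lm}

\begin{proof}
{\bf Proof of \eqref{W1}--\eqref{W3}: }Let $\tau$ be non-increasing and bounded between positive constants. An integration by parts gives
\[
\int(\mathsf p-\hat{\mathsf p})'\,\tau^{-1}\dd\xi=\int(\hat{\mathsf p}-\mathsf p)\dd(\tau^{-1})\ge0\,.
\]
Hence $\frac12\int(\tau+\mathsf p'/\tau)\dd\xi\ge\frac12\int(\tau+\varsigma^2/\tau)\dd\xi\ge W(a,b)$. Equality holds for $\tau=\varsigma$, because $\varsigma$ is locally constant where $\hat{\mathsf p}>\mathsf p$. In the variable $\lambda$ this reads
\begin{equation}\label{W-min}
W_\mu(a,b)=\min_{\tau\text{ non-increasing}}\ \frac12\int_a^b\Big(\tau\,e^{-\lambda}\,\Gamma(\lambda+\mu)+\frac{e^\lambda}{\tau}\Big)\dd\lambda\,.
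\end{equation}
Restricting the minimizer to subintervals gives the first inequality in \eqref{W1}, and hence monotonicity in $b$. The second one holds because the integrand is at least $2\sqrt\Gamma$. Extending the minimizer by its terminal value and using \eqref{speed} shows continuity in $b$. For \eqref{W2}, let $\tau$ be the minimizer on $(a+s,b+s)$, use $e^{-s}\tau(\cdot+s)$ as a competitor on $(a,b)$, and recall that $\Gamma$ is non-decreasing. For \eqref{W3}, use the minimizer for $\mu'$ as a competitor for $\mu$ and apply \eqref{speed}.
\\[1ex]
{\bf Proof of \eqref{fan}: }The point $\xi(m(\zeta))$ is either the right end point or a point near which $\hat{\mathsf p}$ is not affine. So $\hat{\mathsf p}=\mathsf p$ there, and the envelopes for $(a,m)$ and $(m,b)$ are restrictions of $\hat{\mathsf p}$. This gives the equality in \eqref{W1}, and $W(a,m)=w(\xi(m))$ for $w(\xi):=\int_0^\xi\varsigma$. For every Lipschitz function $G$ with $G(0)=0$, Fubini's theorem yields
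\[
\int_0^{\bar\varsigma}G\big(\xi(m(\zeta))\big)\dd\zeta=\int_0^{\xi(b)}G'\varsigma\dd\xi\,.
\]
The choices $G=\xi$ and $G=w$ give \eqref{fan1}. Since $\mathrm dE/\mathrm d\xi=\mathsf p$ by \eqref{Gamma}, the left-hand side of \eqref{fan2} equals $\int(w\varsigma^2+\mathsf p\varsigma)\dd\xi\le\int(w\hat{\mathsf p})'\dd\xi=e^bW(a,b)$.
\end{proof}

\subsection{Approximate solutions}

For $n\ge2$ we divide each $I_k$ into $n$ equal cells. The cells are numbered $j=1,\dots,J:=nN$ and have masses $\Delta_j\le M/n$. Node $j$ lies between the cells $j$ and $j+1$. Thus the nodes $0$ and $J$ are the edges and the nodes $kn$ with $0<k<N$ are the cracks. All other nodes are called \emph{interior}.

Cell $j$ carries a constant $\mu_j$ and the unknowns $\ell_j,u_j,X_j$. They are initialized by the right limits of the data at its midpoint. We write $p_j,v_j,\eta_j,f_j$ for the resulting values, and
\[
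W_j:=W_{\mu_j}\,,\qquad w_j:=u_j-u_{j+1}\,.
\]
Each crack carries a gap $g_k^n$, initially equal to the jump of $X_\ini$, and is either \emph{open} or \emph{closed}. Edges and open cracks are called \emph{free} nodes, and there we set $b_j:=-\infty$. At every other node we define $b_j\ge\min\{\ell_j,\ell_{j+1}\}$ by
\begin{equation}\label{def-b}
W_j(\ell_j,b_j)+W_{j+1}(\ell_{j+1},b_j)=w_j^+\,.
\end{equation}
By \eqref{W1}, $b_j$ is a well-defined, non-decreasing function of $w_j$ with Lipschitz constant $1/\gamma$. A node is \emph{active} if it is not free and $w_j>0$. The evolution is given by four rules.
\begin{enumerate}
\item[(R1)] \emph{Stress.} At interior nodes $w_j\ge0$. The nodal stress is $q_j=e^{b_j}$ at active nodes, and $q_j=0$ at free nodes and where $w_j<0$. At the remaining nodes, where $w_j=0$, it is a reaction subject to $q_j\le\min\{p_j,p_{j+1}\}$. At cracks we require in addition $q_j\ge0$.
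\item[(R2)] \emph{Rigid motion.} Between waves, $\dot\ell_j=0$, $\dot X_j=u_j$, and
\begin{equation}\label{rigid}
\Delta_j\dot u_j=\min\{q_{j-1},p_j\}-\min\{q_j,p_j\}+\Delta_jf_j\,.
\end{equation}
\item[(R3)] \emph{Waves.} If $b_{j-1}>\ell_j$, let $\bar\varsigma$ and $m=m(\zeta)$ belong to the pair $(\ell_j,b_{j-1})$ and to $\mu_j$. Then, at the rate $\mathrm d\zeta/\Delta_j$ for $\zeta\in(0,\bar\varsigma)$, the pair $(\ell_j,u_j)$ jumps to $(m,\,u_j+W_j(\ell_j,m))$. Symmetrically, if $b_j>\ell_j$, it jumps to $(m,\,u_j-W_j(\ell_j,m))$ with $m=m(\zeta)$ belonging to $(\ell_j,b_j)$.
\item[(R4)] \emph{Cracks.} We have $\dot g_k^n=-w_{kn}$ at an open crack and $\dot g^n_k=w_{kn}^-$ at a closed one. Initially a crack is open if and only if $g^n_k>0$ or $w_{kn}<0$. At the times $t\in\N/n$, every closed crack with $w_{kn}<0$ is opened. An open crack is closed at the first later time at which $g^n_k=0$.
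\end{enumerate}
A wave issued from a node moves the velocity of one adjacent cell towards that of the other without passing it, and it increases $w$ at the next node. Hence waves increase neither $\max_j|u_j|$ nor any $w_j^-$. The levels $\ell_j$ never decrease, so that $p_j\ge p_*$ and $v_j\le v^*$.

Our version of Nishida's functional is
\begin{equation}\label{def-F}
\FF:=(\ell_1-\ell_*)+(\ell_J-\ell_*)+\sum_{j=1}^{J-1}\mathsf c_j\,,\qquad \mathsf c_j:=2\beta_j-\ell_j-\ell_{j+1}\,,\qquad\beta_j:=\max\{\ell_j,\ell_{j+1},b_j\}\,.
\end{equation}
It is the variation of the sequence $\ell_*,\ell_1,\beta_1,\ell_2,\dots,\beta_{J-1},\ell_J,\ell_*$. Therefore
\begin{equation}\label{F-controls}
\sum_j|\ell_j-\ell_{j+1}|\le\FF\,,\qquad \max_j\beta_j\le\ell_*+\FF/2\,.
\end{equation}
For a number $R$ to be chosen later, we stop the process at $\theta:=\min\{T,\inf\{t:\FF(t)\ge R\}\}$.

For $Y\in\{v,u,\eta\}$ let $\delta Y_j$ be the increment of $Y_j$ in a wave. Let $\LL Y_j$ be the derivative of $Y_j$ under (R2) plus $\Delta_j^{-1}\int\delta Y_j\dd\zeta$. Here and below, such integrals are summed over the two sides of the cell. The following result is proved in Section \ref{Sec:Approx}.

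\begin{proposition}[Existence of approximate solutions]\label{Prop:Approx}
The rules {\rm(R1)--(R4)} define a right-continuous random process on $[0,\theta]$. Almost surely it has finitely many waves and switchings of cracks, and it is absolutely continuous between them. The processes $Y_j(t)-\int_0^t\LL Y_j\dd t'$, stopped at $\theta$, are square integrable martingales. They are orthogonal for different $j$, and their predictable quadratic variations have the densities $\Delta_j^{-1}\int|\delta Y_j|^2\dd\zeta$.
\end{proposition}

We denote by $\ell^n,u^n,p^n,\dots$ the piecewise constant functions with the cell values, and by $q^n$ the continuous, piecewise affine function with nodal values $q_j$. The velocities at the two faces of cell $j$ are
\[
u_j^{\rm l}:=u_j+W_j(\ell_j,b_{j-1})\,,\qquad u_j^{\rm r}:=u_j-W_j(\ell_j,b_j)\,.
\]
By \eqref{def-b} and (R4), $u_j^{\rm r}=u^{\rm l}_{j+1}$ at interior nodes and $u^{\rm l}_{kn+1}-u^{\rm r}_{kn}=\dot g_k^n$ at cracks. Moreover, $q_j=0$ wherever the two velocities differ. Let $\hat u^n$ be the piecewise affine interpolant of the face velocities on each $I_k$, and let $\Xi^n$ be the piecewise affine interpolant of the nodal values $q_ju_j^{\rm r}=q_ju_{j+1}^{\rm l}$, taken to be $0$ at the edges.

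\begin{lm}[Discrete balance laws]
On each $I_k$,
\begin{equation}\label{balance}
\LL v^n=\dy\hat u^n\,,\qquad \LL u^n=f^n-\dy q^n\,,\qquad \LL\eta^n\le f^nu^n-\dy\Xi^n\,.
\end{equation}
\end{lm}

\begin{proof}
Waves enter cell $j$ from the left if and only if $q_{j-1}>p_j$, and then $q_{j-1}=e^{b_{j-1}}$. Put $W:=W_j(\ell_j,b_{j-1})$. By \eqref{fan}, these waves contribute $-W$ to $\Delta_j\LL v_j$ and $(q_{j-1}-p_j)^+$ to $\Delta_j\LL u_j$. To $\Delta_j\LL\eta_j$ they contribute at most $u_j(q_{j-1}-p_j)^++q_{j-1}W$. The waves from the right are treated symmetrically. Adding the terms from \eqref{rigid} and using $\min\{q,p\}+(q-p)^+=q$ gives \eqref{balance}.
\end{proof}

\subsection{Uniform a priori estimates}

From now on, $C$ denotes constants which depend on the data and on $T$ but not on $n$. Until $R$ is fixed in \eqref{good}, they do not depend on $R$ either.

\subsubsection{First estimates from the rigid motion}

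A \emph{block} is a maximal chain of cells of one floe which are joined by interior nodes with $w_j=0$. Each end of a block is an active interior node, a crack, or an edge. Let $\pi^{\rm l}$ and $\pi^{\rm r}$ be the terms $\min\{q,p\}$ that act in \eqref{rigid} on its two outer faces. They are non-negative, and at an active node they are at least $p_*$.

For a.e.\ $t$, $w_j(t)=0$ implies $\dot w_j(t)=0$. So all cells of a block have the same acceleration. Let the block occupy $(y',y'+L)$, and let $\bar f$ be the mean of $f^n$ over it. Summing \eqref{rigid} gives
\begin{equation}\label{block}
\dot u=\frac{\pi^{\rm l}-\pi^{\rm r}}{L}+\bar f\,,\qquad
q^n(y'+z)=\Big(1-\frac zL\Big)\pi^{\rm l}+\frac zL\,\pi^{\rm r}+\int_{y'}^{y'+z}(f^n-\bar f)\dd y\,,
\end{equation}
where the second identity holds at the nodes inside the block.

\begin{proposition}[Velocity, tension, and gaps]\label{Prop:First}
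Almost surely, for a.e.\ $t\le\theta$,
\begin{subequations}
\begin{gather}
1+\|u^n(t)\|_\infty\le(1+\|u_\ini\|_\infty)e^{C_ft}\le U\,,\qquad \sum_j|w_j|\le4NU\,,\label{est-u}\\
q^n\ge-2F\dist(\cdot,\mathcal Y)\,,\label{est-q}\\
g_k^n\ge0\,,\qquad g_k^n\le2FT/n\ \text{ if the crack is closed}\,.\label{est-g}
\end{gather}
\end{subequations}
\end{proposition}

\begin{proof}
{\bf Proof of \eqref{est-u}: }Consider a maximal chain of consecutive cells with velocity $\max_ju_j$, which may contain cracks. Its left end is an edge or has $w<0$, so $q=0$ there. Its right end is an edge or has $w>0$, so $q\ge0$ there. Summing \eqref{rigid} shows that its common acceleration is at most a mean of the $f_j$ over the chain. By (H1), $\frac{\mathrm d}{\mathrm dt}(\max_ju_j)^+\le C_f(1+(\max_ju_j)^+)$. The minimum is treated in the same way, and waves respect the bound. The second estimate follows since $u^n$ is monotone on each floe.
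\\[1ex]
{\bf Proof of \eqref{est-q}: }At the ends of the blocks $q_j\ge0$. Inside a block, \eqref{block} gives $q_j\ge-2F\min\{z,L-z\}$, and the block lies in a single floe. This proves \eqref{est-q} at the nodes. It extends to the cells because $\dist(\cdot,\mathcal Y)$ is concave on each $I_k$.
\\[1ex]
{\bf Proof of \eqref{est-g}: }The gap is non-negative by (R4). While $w_{kn}<0$, the stress at the crack vanishes. By \eqref{block}, the block on its left then has acceleration at least $-F$, and the block on its right at most $F$. So $w_{kn}^-$ grows at most at the rate $2F$. It vanishes when the crack is being closed, and also at the times in $\{0\}\cup\N/n$ at which it stays closed. Hence $\dot g_k^n\le2F/n$ at a closed crack, starting from $g^n_k=0$.
\end{proof}

\subsubsection{Further estimates: total variation and collisions}

Let $\mathcal I$ be the sum of the collision speeds $w_{kn}^+$ over all closings of cracks in $(0,\theta]$.

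\begin{proposition}[Bound on the total variation]\label{Prop:TV}
Almost surely, $\sup_{t\le\theta}\FF(t)\le C(1+\mathcal I)$.
\end{proposition}

\begin{proof}
Since $\beta_j\le\max\{\ell_j,\ell_{j+1}\}+w_j^+/\gamma$, we have $\FF(0)\le C$. We now examine the three ways in which $\FF$ can change.
\\[1ex]
{\bf Step 1: Waves. }By symmetry it suffices to consider a wave from node $j-1$ which raises $\ell_j$ from $a$ to $m$. Put $b:=b_{j-1}\ge m$. By the equality case in \eqref{W1}, the new value of $w_{j-1}$ is $W_{j-1}(\ell_{j-1},b)+W_j(m,b)$. Hence $b_{j-1}$ and $\beta_{j-1}$ do not change, and $\mathsf c_{j-1}$ decreases by $m-a$.

If node $j$ is free, its term in \eqref{def-F}, which is $\ell_J-\ell_*$ or $|\ell_j-\ell_{j+1}|$, increases by at most $m-a$. So $\FF$ does not increase in this case.

Now let node $j$ not be free, and let $\beta$ be the value of $\beta_j$ before the wave. By \eqref{def-b}, the new value of $w_j^+$ is at most
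\begin{equation}\label{new-w}
W_j(a,\beta)+W_{j+1}(\ell_{j+1},\beta)+W_j(a,m)\,.
\end{equation}
From $\gamma(m-a)\le W_j(a,m)\le w_{j-1}\le2U$ and \eqref{W3} we get
\[
W_j(a,m)\le W_{j+1}(a,m)+\gamma\varepsilon\,,\qquad\text{where }\ \varepsilon:=\frac{e^{2U/\gamma}}{2\gamma^2}\int_a^m|\Gamma(\lambda+\mu_j)-\Gamma(\lambda+\mu_{j+1})|\dd\lambda\,.
\]
Set $\beta':=\beta+(m-a)+\varepsilon$. We apply \eqref{W1}, and \eqref{W2} with the shifts $m-a\ge0$ and $\beta-a\ge0$. This gives
\begin{align*}
W_j(m,\beta')&\ge W_j(a,\beta)\,,\\
W_{j+1}(\ell_{j+1},\beta')&\ge W_{j+1}(\ell_{j+1},\beta)+W_{j+1}(\beta,\beta+m-a)+\gamma\varepsilon\\
&\ge W_{j+1}(\ell_{j+1},\beta)+W_{j+1}(a,m)+\gamma\varepsilon\ \ge\ W_{j+1}(\ell_{j+1},\beta)+W_j(a,m)\,.
\end{align*}
So the sum of the two left-hand sides is at least \eqref{new-w}. Since also $\beta'\ge\max\{m,\ell_{j+1}\}$, the new value of $\beta_j$ is at most $\beta'$. Thus $\mathsf c_j$ increases by at most $m-a+2\varepsilon$, and $\FF$ by at most $2\varepsilon$.

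The intervals $(a,m)$ belonging to the successive waves in one cell are disjoint, because compression is irreversible. By \eqref{Gamma-mon},
\[
\int_\R|\Gamma(\lambda+\mu)-\Gamma(\lambda+\mu')|\dd\lambda\le|\mu-\mu'|\,.
\]
Hence all waves together increase $\FF$ by at most $C\sum_j|\mu_j-\mu_{j+1}|\le C$.
\\[1ex]
{\bf Step 2: Rigid motion. }Now the $\ell_j$ are constant, and $\beta_j$ is a non-decreasing, $1/\gamma$-Lipschitz function of $w_j$. Its time derivative vanishes a.e.\ on the set where $\beta_j=\max\{\ell_j,\ell_{j+1}\}$. At the other times $q_j>\max\{p_j,p_{j+1}\}$. Then \eqref{rigid} gives $\dot u_j\le f_j$ and $\dot u_{j+1}\ge f_{j+1}$, whatever the stresses at the neighboring nodes are. So $\dot\beta_j\le|f_j-f_{j+1}|/\gamma$. By (H1),
\[
\dot\FF\le C\sum_j\big(|X_j-X_{j+1}|+|w_j|+|\ell_j-\ell_{j+1}|+|\mu_j-\mu_{j+1}|\big)\le C(1+\FF)\,.
\]
Here we used \eqref{F-controls} and \eqref{est-u}, which also bounds $\sum_j|X_j-X_{j+1}|$ after integration in time.
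\\[1ex]
{\bf Step 3: Cracks. }Opening a crack does not change $\FF$. Closing it increases $\FF$ by at most $2w_{kn}^+/\gamma$. The assertion now follows from Gr\"onwall's inequality.
\end{proof}

We have no uniform bound for the number of collisions. However, a lead can only start to open when the ice near it is rigid, and a new collision speed then has to be built up by the stress at a fixed distance from the crack. This leads to the following estimate.

\begin{proposition}[Bound on the collision speeds]\label{Prop:Impact}
We have $\EE\,\mathcal I\le C$.
\end{proposition}

\begin{proof}
Fix a crack $y_k$, write $w:=w_{kn}$, and let $\mathcal I_k$ be its contribution to $\mathcal I$. Put
\[
d:=\min\Big\{|I_1|,\dots,|I_N|,\frac{p_*}{4F}\Big\}\,,\qquad
\omega:=\frac1d\int_{y_k-d}^{y_k}u^n\dd y-\frac1d\int_{y_k}^{y_k+d}u^n\dd y\,.
\]
Then $|\omega|\le2U$, and $\omega\ge w$ by monotonicity. The latter inequality is strict if and only if there is an active interior node at a distance less than $d$ from $y_k$.
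\\[1ex]
{\bf Step 1: If $w(S)=0$ and $w<0$ immediately after the time $S$, then $\omega(S)=0$. }Otherwise an interior node at a distance less than $d$, say on the left, is active at time $S$ and for a short time afterwards. During this time the stress at the crack vanishes. The block on its left has $L<d$ and $\pi^{\rm l}\ge p_*$, so by \eqref{block} its acceleration is at least $p_*/d-F\ge3F$. The block on its right has acceleration at most $F$. Hence $\dot w\ge2F$, which is a contradiction.
\\[1ex]
{\bf Step 2: A pathwise bound. }Let $\mathcal O$ be the set of all $t\in(0,\theta]$ such that at time $t-$ the crack is open or $w<0$. This set is predictable, and $q^n(t,y_k)=0$ for a.e.\ $t\in\mathcal O$. With each of its points it contains a left neighborhood. So it is a countable disjoint union of intervals, none of which contains its left end point.

Consider such a component with end points $0<S<S'<\theta$. At time $S-$ the crack is closed and $w\ge0$. Hence $w(S)\ge0$, and the crack stays closed for a short time. It follows that $w<0$ immediately after $S$, so that $w(S)=0$ and, by Step 1, $\omega(S)=0$. If $S'\notin\mathcal O$, the integral of $\mathrm d\omega$ over the component is $\omega(S'-)\ge w(S'-)\ge0$. If $S'\in\mathcal O$, it is $\omega(S')\ge w(S')$, and $w(S')\ge0$ since otherwise the component would extend beyond $S'$.

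Every closing with $w>0$ takes place at the right end point of a component, and this point belongs to $\mathcal O$. At most two components have $S=0$ or $S'=\theta$. Each of them contributes at least $-4U$ to the integral and at most $2U$ to $\mathcal I_k$. Altogether,
\begin{equation}\label{I-path}
\mathcal I_k\le\int_{\mathcal O}\mathrm d\omega+12U\,.
\end{equation}
{\bf Step 3: Expectation. }Since $\mathcal O$ is predictable, Proposition \ref{Prop:Approx} and \eqref{balance} give
\begin{equation}\label{I-exp}
\EE\int_{\mathcal O}\mathrm d\omega=\EE\int_{\mathcal O}\LL\omega\dd t\le\frac1d\,\EE\int_{\mathcal O}\big(q^n(t,y_k-d)+q^n(t,y_k+d)\big)\dd t+2FT\,.
\end{equation}
For any $y$, the balance of momentum on $(0,y)$ and $q^n(t,0)=0$ yield
\[
\EE\int_0^\theta q^n(t,y)\dd t=\EE\int_0^y\big(u^n(0)-u^n(\theta)\big)\dd y'+\EE\int_0^\theta\!\!\int_0^yf^n\dd y'\dd t\le2UM+FMT\,.
\]
Since $q^n\ge-2FM$ by \eqref{est-q}, the right-hand side of \eqref{I-exp} is bounded by $C$. Together with \eqref{I-path} this proves the assertion.
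\end{proof}

By Propositions \ref{Prop:TV} and \ref{Prop:Impact} and Markov's inequality, we can now fix $R$ independently of $n$ such that the event
\begin{equation}\label{good}
\mathcal G_n:=\Big\{\sup_{t\le\theta}\FF(t)<R\Big\}\quad\text{has probability at least }\tfrac12\,.
\end{equation}
On $\mathcal G_n$ we have $\theta=T$. Before the time $\theta$, the levels $\beta_j$ and the wave speeds are bounded by $C$, in view of \eqref{F-controls} and \eqref{speed}.

\begin{proposition}[Bounds on the stress and on the time derivatives]\label{Prop:Stress}
On $\mathcal G_n$ we have, for a.e.\ $t$,
\begin{subequations}
\begin{gather}
\|q^n\|_{\BV(0,M)}+\sum_j\Delta_j|\dot u_j|\le C\,,\label{est-qBV}\\
\|(q^n-p^n)^+\|_{L^1}+\|\hat u^n-u^n\|_{L^1}+\|\Xi^n-q^nu^n\|_{L^1}\le C/n\,.\label{est-cons}
\end{gather}
\end{subequations}
Moreover, $\ell^n$ and $u^n$ are bounded in $\BV((0,T)\times(0,M))$ uniformly in $n$.
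\end{proposition}

\begin{proof}
At an active node, the numbers $q_j,p_j,p_{j+1}$ lie between $\min\{p_j,p_{j+1}\}$ and $e^{\beta_j}$. So they differ by at most $C\mathsf c_j$. At all other nodes $q_j$ does not exceed the adjacent strengths. Hence
\begin{equation}\label{excess}
\sum_j\big((q_{j-1}-p_j)^++(q_j-p_j)^+\big)\le C\,.
\end{equation}
If both ends of a block are active, then $|\pi^{\rm l}-\pi^{\rm r}|$ is at most the variation of $p^n$ over the block plus $C$ times the values $\mathsf c_j$ at its ends. There are at most $2N$ other blocks, and for them $|\pi^{\rm l}-\pi^{\rm r}|\le C$. Summing \eqref{block} over the blocks gives $\sum_j\Delta_j|\dot u_j|\le C$. By \eqref{rigid} and \eqref{excess} also $\sum_j|q_{j-1}-q_j|\le C$, which proves \eqref{est-qBV}.

Estimate \eqref{est-cons} follows from \eqref{excess}, \eqref{est-u}, and the bound $|u_j^{\rm l}-u_j|+|u_j^{\rm r}-u_j|\le w_{j-1}^++w_j^+$.

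Finally, $\ell^n$ is bounded and monotone in time, and in a wave $|\delta u_j|\le C\,\delta\ell_j$ by \eqref{speed}. Together with \eqref{est-qBV} this bounds the variation of $\ell^n$ and $u^n$ in time. Their variation in space is bounded by \eqref{F-controls} and \eqref{est-u}.
\end{proof}

\subsection{Limit passage $n\to\infty$, Proof of Theorem \ref{Thm:Cracks}}

{\bf Step 1: Choice of sample paths. }Let $\chi\in \mathrm C^1([0,T]\times\overline{I_k})$ vanish near $t=T$, and let $Y\in\{v,u,\eta\}$. By Proposition \ref{Prop:Approx},
\[
\mathcal M_n:=\Big[\int_{I_k}Y^n\chi\dd y\Big]_{t=0}^{t=\theta}-\int_0^\theta\!\!\int_{I_k}\big(Y^n\dt\chi+\chi\,\LL Y^n\big)\dd y\dd t
\]
is the terminal value of a martingale starting from $0$. In a wave from node $i$ we have $|\delta Y_j|\le Cw_i^+$, by \eqref{Gamma} and \eqref{W1}. As the wave speeds are bounded, \eqref{est-u} gives
\[
\EE\,\mathcal M_n^2\le\|\chi\|_\infty^2\,\EE\int_0^\theta\sum_j\Delta_j\int|\delta Y_j|^2\dd\zeta\dd t\le\frac Cn\,\|\chi\|_\infty^2\,.
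\]
For each $k$ choose a sequence $(\chi_i)_i$ which is $\mathrm C^1$-dense among the non-negative test functions of this kind. By Chebyshev's inequality, the probability that $|\mathcal M_n|>n^{-1/4}\|\chi_i\|_\infty$ for some $k$, some $Y$, and some $i\le n^{1/4}$ is at most $Cn^{-1/4}$. By \eqref{good}, for large $n$ we can thus pick a path in $\mathcal G_n$ for which this does not occur. From now on the approximate solutions are these fixed paths.
\\[1ex]
{\bf Step 2: Compactness. }By Proposition \ref{Prop:Stress}, along a subsequence,
\[
\ell^n\to\ell\,,\quad u^n\to u\,,\quad \hat u^n\to u\ \text{ in }L^1\,,\qquad q^n\overset{*}{\rightharpoonup}q\,,\quad \Xi^n\overset{*}{\rightharpoonup}qu\ \text{ in }L^\infty\,.
\]
Consequently $v^n,p^n,\eta^n,X^n$, and $f^n$ converge in $L^1$ to the corresponding functions of the limit. The bounds in $L^\infty(0,T;\BV)$ and the properties in Item 1 pass to the limit. Item 4 follows from \eqref{est-q} and \eqref{est-cons}.

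We may also assume that the gaps $g_k^n$ converge uniformly to functions $\bar g_k\ge0$, and that the values of $\hat u^n$, $q^n$, and $\Xi^n$ at the end points of each $I_k$ converge weakly-$*$ in $L^\infty(0,T)$. We denote their limits by $\bar u$, $\bar q$, and $\bar\Xi$. The last two vanish at the edges and agree on the two sides of a crack. At an open crack $q^n=\Xi^n=0$, and at a closed one \eqref{est-g} holds. Therefore
\begin{equation}\label{contact}
\bar g_k\,\bar q(\cdot,y_k)=\bar g_k\,\bar\Xi(\cdot,y_k)=0\,,\qquad \dot{\bar g}_k=\bar u(\cdot,y_k+)-\bar u(\cdot,y_k-)\,.
\end{equation}
{\bf Step 3: The equations on one floe. }We insert \eqref{balance} into $\mathcal M_n$, integrate by parts in $y$, and let $n\to\infty$. Writing $[\,\cdot\,]$ for the difference of the values at $y_k-$ and $y_{k-1}+$, and integrating over $(0,T)\times I_k$, we obtain
\begin{subequations}\label{floe}
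\begin{align}
\iint\big(v\,\dt\chi-u\,\dy\chi\big)+\int v_\ini\chi(0)&=-\int_0^T[\bar u\chi]\dd t\,,\label{floe-v}\\
\iint\big(u\,\dt\chi+q\,\dy\chi+f\chi\big)+\int u_\ini\chi(0)&=\int_0^T[\bar q\chi]\dd t\,,\label{floe-u}\\
\iint\big(\eta\,\dt\chi+qu\,\dy\chi+fu\chi\big)+\int\eta_\ini\chi(0)&\ge\int_0^T[\bar\Xi\chi]\dd t\quad\text{if }\chi\ge0\,.\label{floe-en}
\end{align}
\end{subequations}
These relations hold first for the $\chi_i$, then by density and linearity for all $\mathrm C^1$ test functions, and by mollification for all Lipschitz ones.
\\[1ex]
{\bf Step 4: Conclusion. }Since $u,q\in L^\infty(0,T;\BV)$, equations \eqref{floe-v} and \eqref{floe-u} show that $v$ and $u$, and hence $\ell$, are Lipschitz in time with values in $L^1$ and attain the initial data. By lower semicontinuity, Item 1 and the $\BV$-bounds for $\ell$ and $u$ then hold at every time.

Equation \eqref{floe-v} also gives $\dy X=v$, so that $X$ is Lipschitz on each rectangle. Inserting $v=\dy X$ and $u=\dt X$ into \eqref{floe-v} and integrating by parts shows that $\bar u(t,y_k\pm)=\dt X(t,y_k\pm)$. By \eqref{contact}, $g_k=\bar g_k\ge0$, which proves Item 2.

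Finally, we sum \eqref{floe-u} and \eqref{floe-en} over $k$. The boundary terms at a crack cancel where $g_k=0$, by the assumption on $\chi$. They vanish where $g_k>0$, by \eqref{contact}. This proves Item 3. \qed

\section{Characterization of the limit stress}\label{Sec:Char}

In the solution of Theorem \ref{Thm:Cracks} the floes never stretch. To obtain \eqref{sys-s} it thus remains to show that $q=p$ where they are compressed, and to arrange that $q\ge-\kappa p$.

\subsection{The flow rule in compression}

\begin{proposition}\label{Prop:Flow}
The solution of Theorem \ref{Thm:Cracks} satisfies $q=p$ a.e.\ on $\{\dy u<0\}$, where $\dy u$ is the density of the absolutely continuous part of $\mathrm D_yu$.
\end{proposition}

\begin{proof}
We work in $(0,T)\times I_k$. There $u$, $v$, and $E$ are $\BV$-functions of $(t,y)$, while $q$ and $qu$ belong to $L^\infty(0,T;\BV)$. Hence every term in
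\[
\mathrm D_tv=\mathrm D_yu\,,\qquad \mathrm D_tu+\mathrm D_yq=f\,,\qquad \mathrm D_t\big(\tfrac12u^2+E\big)+\mathrm D_y(qu)\le fu
\]
is a finite measure, and the same relations hold for the densities of the absolutely continuous parts. These densities are the classical derivatives along almost every line parallel to the corresponding axis, cf.\ \cite[Sec.\ 3.11]{AFP00}, so they obey the usual product and chain rules. For fixed $y$, \eqref{Gamma} shows that $E$ is a $\mathrm C^1$-function of $v$ with derivative $-p$. Thus $\dt E=-p\,\dt v=-p\,\dy u$ a.e. Subtracting $u$ times the second relation from the third gives $(q-p)\,\dy u\le0$ a.e. So $q\ge p$ a.e.\ on $\{\dy u<0\}$, and \eqref{q-bounds} yields equality.
\end{proof}

\subsection{The yield condition in tension, Proof of Theorem \ref{Thm:Main}}

{\bf Step 1: Finitely many new cracks. }Fix $T$ and the constants \eqref{constants}, and put $\rho:=\kappa p_*/(2F)$. By (H2), the data satisfy the assumptions of Theorem \ref{Thm:Cracks}. Take a solution on $[0,T]$ and let
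\[
t_1:=\sup\{t\in[0,T]:\ q\ge-\kappa p\text{ a.e.\ in }(0,t)\times(0,M)\}\,.
\]
Suppose that $t_1<T$. By compactness there is a point $y_*$ such that every neighborhood of $(t_1,y_*)$ meets $\{q<-\kappa p\}$ in a set of positive measure. Since $p\ge p_*$, the lower bound in \eqref{q-bounds} forces $\dist(y_*,\mathcal Y)\ge\rho$.

We keep the solution on $[0,t_1]$, add $y_*$ to $\mathcal Y$, and apply Theorem \ref{Thm:Cracks} on $[t_1,T]$, with the same $\mu$ and with the data $(\ell,u,X)(t_1)$. These data are admissible. By Item 1 of that theorem, the constants $p_*,v^*,U,F$, and hence $\rho$, can be kept. We repeat this procedure. Each new crack has distance at least $\rho$ from the edges and from all earlier cracks. So the procedure reaches the time $T$ after at most $M/\rho$ cracks have been added.

Applying this construction successively on $[0,1],[1,2],\dots$, with constants \eqref{constants} that are non-decreasing in $T$, we obtain a solution for all times. The separation of the cracks gives \eqref{count}.
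\\[1ex]
{\bf Step 2: Eulerian variables. }For each $t$, the map $X(t,\cdot)$ is increasing, and it is bi-Lipschitz on each floe. At $x=X(t,y)$ we set $h:=1/v$, $A:=\min\{1,e^\mu h\}$, and $\sigma:=-q$, and we transfer $u$ in the same way. In open water we set all four fields to zero. A monotone change of variables preserves the total variation, and the ends of the floes add finitely many bounded jumps. This gives Items 1--3 of Definition \ref{Def:Sol}.

On the floes we have $\dx u=h\,\dy u\le0$ and $-P\le\sigma\le\kappa P$. Moreover, $\sigma=-P$ a.e.\ where $\dx u<0$, by Proposition \ref{Prop:Flow}. In open water $P=\sigma=0$. Thus Item 5 holds.

Let $\phi\in\mathrm C^1_c(D)$ and put $\chi(t,y):=\phi(t,X(t,y))$. This function is Lipschitz on each floe, and it is continuous across a crack whenever the gap vanishes. Furthermore,
\[
\dt\chi=\dt\phi+u\,\dx\phi\,,\qquad \dy\chi=v\,\dx\phi\,,\qquad \mathrm dy=h\dd x\,.
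\]
Hence the identity $\iint\dt\chi\dd y\dd t+\int\chi(0)\dd y=0$ is \eqref{weak-h}. Next, we apply \eqref{weakL} on each of the time intervals from Step 1, with $\chi$ cut off in time near its right end. As $u$ and $\eta$ are continuous in time with values in $L^1$, removing the cut-off produces terminal terms, which cancel the initial terms of the next interval. Summing over the intervals and changing variables gives \eqref{weak-u} and \eqref{weak-en}. \qed

\section{Existence of approximate solutions, Proof of Proposition \ref{Prop:Approx}}\label{Sec:Approx}

{\bf Step 1: The rigid motion. }Keep the levels $\ell_j$ and the states of the cracks fixed. Define the convex function $\Phi(u):=\sum_{j=1}^{J-1}\Phi_j(w_j)$ as follows. At an interior node, $\Phi_j$ is the indicator function of $[0,\infty)$. At a closed crack, $\Phi_j(w):=\min\{p_j,p_{j+1}\}\,w^-$. At an open crack, $\Phi_j:=0$.

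Write $q_j=e^{b_j}-\nu_j$, with $\nu_0=\nu_J=0$. Then (R1) is equivalent to $-\nu_j\in\partial\Phi_j(w_j)$. Moreover, $\nu_j\ne0$ is only possible if $\nu_j>0$ and $e^{b_j}=\min\{p_j,p_{j+1}\}$. So we have $\min\{q_j,p\}=\min\{e^{b_j},p\}-\nu_j$ for both adjacent strengths $p$. The map $u\mapsto(w_j)_j$ is onto, so that the chain rule applies to $\partial\Phi$. Therefore (R1) and (R2) are equivalent to
\begin{equation}\label{inclusion}
(\Delta_j\dot u_j)_j+\partial\Phi(u)\ni G(t,X,u)\,,\qquad \dot X=u\,,
\end{equation}
where $G_j:=\min\{e^{b_{j-1}},p_j\}-\min\{e^{b_j},p_j\}+\Delta_jf_j$ is locally Lipschitz in $(X,u)$.

We use the following classical fact \cite[Lemma 3.1 and Thm.\ 3.6]{Bre73}. Let $\Phi$ be a proper, convex, lower semicontinuous function on a Hilbert space, let $\Phi(u_0)<\infty$, and let $G\in L^2(0,T)$ be a given function with values in that space. Then $\dot u+\partial\Phi(u)\ni G$, $u(0)=u_0$, has a unique solution in $W^{1,2}(0,T)$, and this solution depends $1$-Lipschitz continuously in the supremum norm on $G\in L^1(0,T)$.

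We apply this in $\R^J$ with the scalar product weighted by the $\Delta_j$. The contraction principle then gives a unique local solution of \eqref{inclusion}. It extends up to the time $T$, because the proof of \eqref{est-u} is deterministic and applies as long as the solution exists. The stresses $q_j$ are recovered successively from \eqref{rigid}, starting with $q_0=0$.
\\[1ex]
{\bf Step 2: Cracks and waves. }A crack is opened only at the times in $\{0\}\cup\N/n$. Once opened, it stays open for a positive time, since $g_k^n>0$ or $\dot g_k^n>0$. So there are finitely many switchings.

For each side of each cell $j$ we take an independent Poisson random measure on $(0,\infty)^2$ with intensity $\mathrm dt\dd\zeta/\Delta_j$. An atom $(t,\zeta)$ triggers the wave in (R3) if that side emits a wave at time $t-$ and $\zeta<\bar\varsigma$. Before the time $\theta$ we have $\bar\varsigma\le e^{\ell_*+R/2}/\gamma$, by \eqref{speed} and \eqref{F-controls}. Hence almost surely only finitely many atoms matter, and they occur at distinct times. Waves preserve the constraints $w_j\ge0$ at interior nodes. So the process is constructed by applying Step 1 between consecutive events.

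The process $Y_j(t)-Y_j(0)-\int_0^t\LL Y_j\dd t'$, stopped at $\theta$, is the integral of the bounded predictable function $\delta Y_j$ against the two compensated Poisson measures of cell $j$. Such an integral is a square integrable martingale. Its predictable quadratic variation is the integral of $|\delta Y_j|^2$ against the intensity, and integrals against independent Poisson measures are orthogonal \cite[Ch.\ II, Sec.\ 3]{IW89}. This completes the proof. \qed

\end{document}
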